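\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Xbar}{\overline X}
\newcommand{\Ybar}{\overline Y}
\newcommand{\Zbar}{\overline Z}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Perv}{\operatorname{Perv}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
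\newcommand{\re}{\operatorname{Re}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title{A Short Proof of the Euler Characteristic Bounds\\
for Perverse Sheaves on Ball Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akdenizli and Memariansorkhabi showed that nonzero perverse sheaves on a
neat finite-volume complex ball quotient have positive Euler
characteristic, with a systolic lower bound when the support has positive
dimension. We derive both results from one inequality, which bounds the
Euler characteristic below by the normalized volume of any component of
the support, compact or not. The proof needs no ampleness theorem for the
logarithmic cotangent bundle and no estimate of cusp depths. For
noncompact quotients it gives a larger bound, with no hypothesis on the
systole. We also give a short proof of their general positivity criterion.
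\end{abstract}

\section*{Introduction}

The Singer--Hopf conjecture predicts the sign of the Euler characteristic
of an even-dimensional closed aspherical manifold. For projective and
compact K\"ahler manifolds, Liu--Maxim--Wang \cite{LMW} and Arapura--Wang
\cite{AW} conjectured more: asphericity should force
$\chi(X,\Pcal)\geq0$ for every perverse sheaf $\Pcal$. Akdenizli and
Memariansorkhabi \cite{AM} recently obtained strict and quantitative
inequalities of this kind for ball quotients, allowing cusps. This paper
gives a simpler proof of their three theorems, which we now state.

Throughout, $X=\Gamma\backslash\Ball^n$ with
$\Gamma\subset\mathrm{PU}(n,1)$ a neat lattice. Perverse sheaves are
algebraically constructible, and subvarieties are closed, algebraic and
irreducible.

\begin{maintheorem}[\cite{AM}]\label{thm:positive}
If $0\neq\Pcal\in\Perv(X,\C)$, then $\chi(X,\Pcal)>0$.
\end{maintheorem}

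In \cite{AM} the noncompact case is deduced from a general criterion. We
reprove the criterion, although our argument for ball quotients does not
use it.

\begin{maintheorem}[\cite{AM}]\label{thm:criterion}
Let $D=\sum D_i$ be a simple normal crossings divisor on a smooth
projective variety $\Ybar$, with complement $Y$. Assume that
$E=\Omega^1_{\Ybar}(\log D)$ is nef and that $E\tw{-A}$ is ample for some
$A=\sum a_iD_i$ with $a_i\in\Q_{>0}$. If $0\neq\Pcal\in\Perv(Y,\C)$, then
$\chi(Y,\Pcal)>0$.
\end{maintheorem}

Give the ball its Bergman metric of holomorphic sectional curvature $-1$.
The systole $s=\sys(X)$ is the infimum of the translation lengths of the
hyperbolic elements of $\Gamma$. The main result of \cite{AM} reads as
follows.

\begin{maintheorem}[\cite{AM}]\label{thm:systolic}
Suppose that the support of $\Pcal\in\Perv(X,\C)$ has an irreducible
component of dimension $m>0$.
\begin{enumerate}
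\item For compact $X$, one has $\chi(X,\Pcal)\geq\sinh^{2m}(s/4)$.
\item For noncompact $X$ with $s\geq4\log\bigl(5n+(4\pi)^4\bigr)$, one has
$\chi(X,\Pcal)>\bigl(e^{s/16}/4\pi\bigr)^m$.
\end{enumerate}
\end{maintheorem}

We reach Theorems~\ref{thm:positive} and~\ref{thm:systolic} through a
stronger statement.

\begin{maintheorem}\label{thm:volume}
Let $\Pcal\in\Perv(X,\C)$, and let $Z$ be an $m$-dimensional irreducible
component of $\Supp\Pcal$. Then
\[
 \chi(X,\Pcal)\ \geq\ \frac{m!}{(4\pi)^m}\vol(Z)\ \geq\ \sinh^{2m}(s/8).
\]
\end{maintheorem}

\subsection*{Related work}

The earlier work falls into three groups.
\begin{enumerate}
\item \textbf{Euler characteristics.}
A nef logarithmic cotangent bundle gives $\chi\geq0$, by Arapura--Patel
\cite{AP}. For sheaves with full support, strict inequalities appear in
\cite{AMP,AT}. The argument closest to ours is
\cite[Proposition~4.3]{AM}, which uses the twist by $-K_X/(n+1)$ to bound
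the contribution of a \emph{compact} subvariety by its volume. We take
that idea from there. The use of Nash bundles goes back to MacPherson
\cite{Mac}.

\item \textbf{Positivity on the toroidal compactification.}
Cadorel \cite{Cad} proved that the logarithmic cotangent bundle is nef,
and we treat curves inside the boundary as he does. The curvature
inequality behind Proposition~\ref{prop:nef} appears, on the open part,
in \cite{M1}. That proposition is a semipositivity statement of
Fujita--Zucker--Kawamata type (compare \cite{FF}), and
Lemma~\ref{lem:degree} is a weak form of a result of Mumford \cite{Mum}.
We prove both directly.

\item \textbf{Volumes and the systole.}
The local volume bound is due to Hwang--To \cite{HT}. Memariansorkhabi
\cite{M2} applied it to cusped quotients by showing that every
positive-dimensional subvariety meets the thick part.
Section~\ref{sec:systole} follows his plan, with short proofs of both
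steps. Related trace computations for unipotent isometries appear in
\cite{M2} and \cite[Proposition~4.4]{Will}.
\end{enumerate}

\subsection*{Strategy of proofs}

The proof in \cite{AM} separates compact subvarieties from those that
enter a cusp. For the latter it needs two further theorems: ampleness of
boundary twists in a range determined by the cusp depth \cite{M1}, and a
lower bound for that depth in terms of the systole \cite{M2}. We need
neither the separation nor these two theorems.

Let $(\Xbar,D)$ be the toroidal compactification and put
$\lambda=(K_{\Xbar}+D)/(n+1)$. The index theorem writes $\chi(X,\Pcal)$ as
a positive combination of top Chern numbers of quotients $F$ of
pullbacks of $\Omega^1_{\Xbar}(\log D)$. An identity in Siegel coordinates
shows that $\Omega^1_{\Xbar}(\log D)\tw{-\lambda}$ is nef on all of
$\Xbar$. Hence
\[
 \chi(X,\Pcal)\ \geq\ \int c_m(F)\ \geq\ \lambda^m\cdot\Zbar
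 \ \geq\ \frac{m!}{(4\pi)^m}\vol(Z).
\]
A trace computation and the maximum principle then give a point of $Z$
with injectivity radius at least $s/4$, and this bounds the volume.

We quote the index theorem, the nonnegativity of Chern numbers of nef
bundles, the standard description of cusps, and Lelong's Euclidean volume
inequality. Each is stated below.

\section{Background on the index formula}\label{sec:index}

Let $\Ybar$ be smooth and projective, $D$ a possibly empty simple normal
crossings divisor, $Y=\Ybar\setminus D$, and $E=\Omega^1_{\Ybar}(\log D)$.
For a subvariety $Z\subset Y$, let $\Lambda_Z$ be the closure of the
conormal bundle of $Z_{\rm reg}$ in the total space of $E$. Let $I(Z)$ be
its intersection number with the zero section. The logarithmic index
theorem of Wu--Zhou \cite[Theorem~1.6]{WZ} says that, for
$\Pcal\in\Perv(Y,\C)$,
\begin{equation}\label{eq:index}
 \chi(Y,\Pcal)=\sum_Z\nu_Z\,I(Z),
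\end{equation}
where the $\nu_Z$ are the multiplicities of the characteristic cycle of
$\Pcal$. They are nonnegative integers, almost all zero, and $\nu_Z\geq1$
when $Z$ is a component of $\Supp\Pcal$
\cite[\S4.3 and Corollary~5.2.24]{Dimca}.

Put $m=\dim Z$. The surjection $E|_{Z_{\rm reg}}\to\Omega^1_{Z_{\rm reg}}$
lifts $Z_{\rm reg}$ to the Grassmann bundle of rank $m$ quotients of $E$.
Let $W$ be the closure of this lift. The projection $\pi:W\to\Zbar$ is
birational, and $W$ carries the tautological rank $m$ quotient
$\pi^*E\to F$. We call $(W,F)$ the \emph{Nash pair} of $Z$.

\begin{lemma}\label{lem:nash}
One has $I(Z)=\int_Wc_m(F)$. In particular, $I(Z)=1$ if $Z$ is a point.
\end{lemma}

\begin{proof}
The kernel of $\pi^*E\to F$ is cut out in the total space of $\pi^*E$ by a
regular section of the pullback of $F$. Its class is therefore the flat
pullback of $c_m(F)\cap[W]$. The proper map $\pi^*E\to E$ sends this
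kernel birationally onto $\Lambda_Z$, so $[\Lambda_Z]$ is the flat
pullback of $\pi_*(c_m(F)\cap[W])$. Intersection with the zero section is
the inverse of flat pullback \cite[\S3.3]{Fulton}.
\end{proof}

\section{A Chern class inequality and the positivity criterion}
\label{sec:chern}

For a vector bundle $G$ and a rational divisor class $\delta$, the twist
$G\tw\delta$ has the Chern roots of $G$ shifted by $\delta$. It is called
nef, or ample, if $\mathcal O(1)+\delta$ is so on the projective bundle of
line quotients of $G$. Pullbacks and quotients of nef twists are nef. We
use a single positivity theorem \cite[Theorem~8.2.1]{Laz}: if $G$ is a nef
$\Q$-twisted bundle on a projective variety, then
\begin{equation}\label{eq:nonneg}
 \int_Vc_k(G)\geq0\qquad\text{for every effective rational $k$-cycle }V.
\end{equation}

\begin{lemma}\label{lem:chern}
Let $G$ be a $\Q$-twisted bundle of rank $m$ on a projective variety $W$
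of dimension $m$. If a rational class $\delta$ and the twist
$G\tw{-\delta}$ are both nef, then $\int_Wc_m(G)\geq\int_W\delta^m$.
\end{lemma}

\begin{proof}
Expanding the product of the Chern roots gives
\[
 c_m(G)=\delta^m+\sum_{k=1}^mc_k(G\tw{-\delta})\,\delta^{m-k}.
\]
The class $\delta$ is a limit of ample rational classes, whose powers are
represented by effective rational cycles. So every term of the sum has
nonnegative degree by \eqref{eq:nonneg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By \eqref{eq:index}, it suffices to show that $I(Z)>0$ when $m=\dim Z>0$.
Let $(W,F)$ be the Nash pair of $Z$, and consider the polynomial
$\varphi(t)=\int_Wc_m(F\tw{-t\pi^*A})$. For rational $t\in[0,1]$, the
twist $E\tw{-tA}$ is nef, by convexity of the nef cone. The divisor
$\pi^*A$ is effective, since $\Zbar\not\subset D$. Thus \eqref{eq:nonneg}
gives
\[
 \varphi'(t)=-\int_{\pi^*A}c_{m-1}(F\tw{-t\pi^*A})\leq0 .
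\]
Choose an ample rational class $H$ so small that $E\tw{-A-H}$ is nef.
Lemmas~\ref{lem:nash} and~\ref{lem:chern} now give
$I(Z)=\varphi(0)\geq\varphi(1)\geq H^m\cdot\Zbar>0$.
\end{proof}

\section{The canonical twist across the boundary}\label{sec:boundary}

\subsection{Siegel coordinates}

Write $dd^c=\frac i{2\pi}\partial\bar\partial$. Let $\omega$ be the
K\"ahler form of the Bergman metric and put $\theta=\omega/4\pi$, so that
$\int_Z\theta^m=\frac{m!}{(4\pi)^m}\vol(Z)$. Sending a point
$p\in\partial\Ball^n$ to infinity identifies the ball with
\[
 \{(\zeta,w)\in\C^{n-1}\times\C:\ u=2\re w-|\zeta|^2>0\}.
\]
Here $\theta=-dd^c\log u$. Put
$\sigma=d\zeta_1\wedge\dots\wedge d\zeta_{n-1}\wedge dw$. Up to constant
factors, the norms of $\sigma$ and of a tangent vector
$v=a\cdot\partial_\zeta+b\,\partial_w$ are given by
\begin{equation}\label{eq:norms}
 \|v\|^2=\frac{|a|^2}u+\frac{|b-\bar\zeta\cdot a|^2}{u^2},
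 \qquad \|\sigma\|^2=u^{n+1}.
\end{equation}

We recall the standard description of the cusps \cite{Mok}. Since $\Gamma$
is neat, its nontrivial elements are hyperbolic or parabolic. The
stabilizer $\Gamma_p$ of a parabolic fixed point $p$ consists of unipotent
elements. It preserves the height $u=u_p$ and contains a vertical
translation $w\mapsto w+i\tau$ with $\tau>0$ minimal. We may therefore
normalize the heights so that $u_{\gamma p}\circ\gamma=u_p$ for all
$\gamma\in\Gamma$.

There is a smooth projective compactification $\Xbar$ whose boundary $D$
is a disjoint union of abelian varieties, one for each cusp. For large $R$,
the sets $\Gamma_p\backslash\{u_p>R\}$ form a basis of punctured
neighborhoods of the corresponding component of $D$. Along that component,
$\zeta$ and $q=e^{-2\pi w/\tau}$ are local coordinates, and $D=\{q=0\}$.
In particular, the $d\zeta_j$ and $dw$ form a local frame of
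$E=\Omega^1_{\Xbar}(\log D)$, also at points of $D$. If $X$ is compact,
then $\Xbar=X$ and $D$ is empty. In both cases we set
\[
 \lambda=\frac{c_1(E)}{n+1}.
\]

\subsection{Nefness and volume}

\begin{lemma}\label{lem:degree}
The class $\lambda$ is nef, and $\lambda^m\cdot\Zbar\geq\int_Z\theta^m$
for every $m$-dimensional subvariety $Z\subset X$.
\end{lemma}

\begin{proof}
By \eqref{eq:norms}, the Bergman metric on $\det E|_X$ has Chern form
$(n+1)\theta$. Fix a large $R$. Choose a smooth convex nondecreasing
function $\kappa$ that is constant near $-\infty$ and equals the identity
on $[-\log R,\infty)$. In each cusp, replace $\|\sigma\|^2=u^{n+1}$ by
$\exp\bigl(-(n+1)\kappa(-\log u)\bigr)$. This is constant near $D$, so the
new metric is smooth on $\Xbar$. Its Chern form, divided by $n+1$, is a
semipositive representative of $\lambda$ that equals $\theta$ outside the
cusp regions $\{u>R\}$. Hence $\lambda$ is nef, and letting $R\to\infty$
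gives the inequality.
\end{proof}

\begin{proposition}\label{prop:nef}
The twist $E\tw{-\lambda}$ is nef on $\Xbar$.
\end{proposition}

\begin{proof}
Let $f:C\to\Xbar$ be a map from a smooth connected projective curve, and
let $M\subset f^*E^\vee$ be a line subbundle. We must show that
$L=M^{\otimes(n+1)}\otimes f^*\det E$ has degree at most zero.

Suppose that $f(C)\subset D$. The residue sequence
$0\to\Omega^1_D\to E|_D\to\mathcal O_D\to0$ shows that $f^*E^\vee$ is an
extension of trivial bundles. Its determinant is trivial, and $M$ maps
nontrivially to a trivial bundle. Thus $\deg L\leq0$.

Otherwise $f^{-1}(D)$ is finite, and away from this set the Bergman metric
induces a metric on $L$. Let $v=a\cdot\partial_\zeta+b\,\partial_w$ be a
local holomorphic frame of $M$. By \eqref{eq:norms}, the frame
$v^{\otimes(n+1)}\otimes\sigma$ of $L$ has squared norm $\Phi^{n+1}$, where
\begin{equation}\label{eq:max}
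 \Phi=|a|^2+\frac{|b-\bar\zeta\cdot a|^2}u
 =\max_{t\in\C}\Bigl(|a+t\zeta|^2-2\re\bigl(\bar t\,(b+tw)\bigr)\Bigr).
\end{equation}
For the second equality, expand the expression being maximized as
\[
 |a|^2-2\re\bigl(\bar t\,(b-\bar\zeta\cdot a)\bigr)-u|t|^2
\]
and complete the square.

For fixed $t$, the expression in \eqref{eq:max} is the squared length of a
holomorphic vector plus a harmonic function. So the smooth positive
function $\Phi$ is subharmonic, for every choice of $v$. Replacing $v$ by
$e^hv$ with $h$ holomorphic does not change $\Delta\log\Phi$, and a linear
$h$ makes any given point critical for $\Phi$. At that point
$\Delta\log\Phi=\Delta\Phi/\Phi\geq0$. Thus $\log\Phi$ is subharmonic.

Near a point of $f^{-1}(D)$, the functions $a,b,\zeta$ are holomorphic and
$u\to\infty$. Hence $\Phi$ is bounded, and $\log\Phi$ extends
subharmonically across the point. The class $c_1(L)$ is therefore
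represented on $C$ by the nonpositive current $-(n+1)\,dd^c\log\Phi$, and
$\deg L\leq0$.
\end{proof}

\begin{proposition}\label{prop:volume}
If $\Pcal\in\Perv(X,\C)$ and $Z$ is an $m$-dimensional irreducible
component of $\Supp\Pcal$, then $\chi(X,\Pcal)\geq\int_Z\theta^m>0$.
\end{proposition}

\begin{proof}
Let $V\subset X$ be any subvariety, of dimension $k$, with Nash pair
$(W,F)$. The twist $F\tw{-\pi^*\lambda}$ is nef by
Proposition~\ref{prop:nef}. Lemmas~\ref{lem:nash}, \ref{lem:chern}
and~\ref{lem:degree} give
\[
 I(V)=\int_Wc_k(F)\geq\lambda^k\cdot\overline V\geq\int_V\theta^k>0 .
\]
So every term of \eqref{eq:index} is nonnegative, and the term of $Z$ is
at least $\int_Z\theta^m$.
\end{proof}

\section{Volume and the systole}\label{sec:systole}

We may assume $s>0$, since the systolic bounds are otherwise trivial.

\subsection{A point of large injectivity radius}

Regard $\Ball^n$ as the set of negative lines for a Hermitian form
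$(\ ,\ )$ of signature $(n,1)$. For a vector $\xi$, write $\xi^*$ for the
linear form $(\,\cdot\,,\xi)$. A matrix in $\mathrm U(n,1)$ with an
eigenvalue off the unit circle acts hyperbolically \cite{CG}. Consequently,
a nonhyperbolic matrix has trace of modulus at most $n+1$.

\begin{lemma}\label{lem:trace}
If $\alpha,\beta\in\Gamma\setminus\{1\}$ both move a point $x\in\Ball^n$
by less than $s/2$, then they are parabolic with the same fixed point.
\end{lemma}

\begin{proof}
The elements $\alpha$, $\beta$ and the four products
$\alpha^{\pm1}\beta^{\pm1}$ move $x$ by less than $s$, so none is
hyperbolic. Thus $\alpha$ and $\beta$ are parabolic. Identify them with
their unipotent lifts to $\mathrm U(n,1)$, and let $\xi,\eta$ be null
vectors representing their fixed points.

As a Heisenberg translation, $\alpha$ has the form $\exp N$ with
\[
 N=e\xi^*-\xi e^*+it\,\xi\xi^* .
\]
Here $t$ is real, $e\perp\xi$, and either $e=0$ or $(e,e)>0$. One computes
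$N^2=-(e,e)\,\xi\xi^*$ and $N^3=0$. Therefore
\[
 \tfrac12(\alpha+\alpha^{-1})=1-\tfrac12(e,e)\,\xi\xi^*\quad(e\neq0),
 \qquad
 \alpha^{\pm1}=1\pm it\,\xi\xi^*\quad(e=0).
\]
So the line segment from $\alpha$ to $\alpha^{-1}$ contains a matrix
$1+c\,\xi\xi^*$ with $c\neq0$. Either $c$ is negative, or it is purely
imaginary and we may choose its sign. In the same way, the segment from
$\beta$ to $\beta^{-1}$ contains a matrix $1+c'\eta\eta^*$. In all cases we
can arrange that $cc'\neq0$ and $\re(cc')\geq0$. Now
\[
 \tr\bigl((1+c\,\xi\xi^*)(1+c'\eta\eta^*)\bigr)=n+1+cc'\,|(\xi,\eta)|^2
\]
is a convex combination of the four traces
$\tr(\alpha^{\pm1}\beta^{\pm1})$, so its modulus is at most $n+1$. This
forces $(\xi,\eta)=0$. In signature $(n,1)$, orthogonal null vectors are
proportional.
\end{proof}

\begin{proposition}[cf.\ \cite{M2}]\label{prop:thick}
Every positive-dimensional subvariety $Z\subset X$ contains a point at
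which $X$ has injectivity radius at least $s/4$.
\end{proposition}

\begin{proof}
Let $T\subset\Ball^n$ be the open set of points moved by less than $s/2$
by some $\gamma\in\Gamma\setminus\{1\}$. We must show that
$Z\not\subset\Gamma\backslash T$. For $x\in T$, all such $\gamma$ have one
parabolic fixed point $p(x)$, by Lemma~\ref{lem:trace}. The map
$x\mapsto p(x)$ is locally constant and equivariant. Hence
\[
 \psi(x)=-\log u_{p(x)}(x)
\]
descends to a smooth function on $\Gamma\backslash T$ with
$dd^c\psi=\theta$. The vertical translation in $\Gamma_p$ moves a point of
height $u_p$ by $O(1/u_p)$, by \eqref{eq:norms}. So $x\in T$ and $p(x)=p$
whenever $u_p(x)$ is large, and thus $\psi\to-\infty$ along $D$.

If $Z\subset\Gamma\backslash T$, it follows that $\psi|_Z$ attains a
maximum. Take a nonconstant holomorphic disk in $Z$ centered at a maximum
point. The pullback of $\psi$ to the disk is subharmonic, hence constant.
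This is impossible, because the pullback of $dd^c\psi=\theta$ is nonzero.
\end{proof}

\subsection{The local volume bound}

Let $B_\rho=\{|z|<\rho\}\subset\Ball^n$, and let $V\subset\Ball^n$ be a
closed analytic set of pure dimension $m>0$ containing $0$. Lelong's
inequality \cite[Chapter~3, \S2]{GH} states that
$\int_{V\cap B_\rho}(dd^c|z|^2)^m\geq\rho^{2m}$.

\begin{lemma}[Hwang--To \cite{HT}]\label{lem:local}
Let $Z\subset X$ be a subvariety of dimension $m>0$. If $X$ has
injectivity radius at least $r$ at a point of $Z$, then
$\int_Z\theta^m\geq\sinh^{2m}(r/2)$.
\end{lemma}

\begin{proof}
Choose ball coordinates in which the point lifts to $0$, and let $V$ be
the preimage of $Z$. For $\rho<\tanh(r/2)$, the ball $B_\rho$ embeds in
$X$. In these coordinates $\theta=dd^cg$ with $g=-\log(1-|z|^2)$. On the
sphere $|z|=\rho$, the forms $d^cg$ and $dd^cg$ restrict to
$(1-\rho^2)^{-1}$ times $d^c|z|^2$ and $dd^c|z|^2$, respectively. For
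almost every $\rho$, two applications of Stokes' theorem therefore give
\[
 \int_Z\theta^m\geq\int_{V\cap B_\rho}\theta^m
 =\frac1{(1-\rho^2)^m}\int_{V\cap B_\rho}(dd^c|z|^2)^m
 \geq\Bigl(\frac{\rho^2}{1-\rho^2}\Bigr)^m .
\]
Let $\rho$ increase to $\tanh(r/2)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:positive} and~\ref{thm:volume}]
Proposition~\ref{prop:volume} contains Theorem~\ref{thm:positive} and the
first inequality of Theorem~\ref{thm:volume}. The second inequality is
trivial for $m=0$. For $m>0$ it follows from Proposition~\ref{prop:thick}
and Lemma~\ref{lem:local} with $r=s/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systolic}]
If $X$ is compact, every nontrivial element of $\Gamma$ is hyperbolic, so
the injectivity radius is everywhere at least $s/2$.
Proposition~\ref{prop:volume} and Lemma~\ref{lem:local} give part~(i).

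Under the hypothesis of part~(ii), the number $y=e^{s/16}$ exceeds $4\pi$.
Hence
\[
 \sinh^2(s/8)>\frac{y^4-2}4>\frac y{4\pi},
\]
and Theorem~\ref{thm:volume} gives $\chi(X,\Pcal)>(y/4\pi)^m$.
\end{proof}

\end{document}
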